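\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Complemented copies of $c_0$ in $C_p(X\times Y)$: a direct proof]{A direct proof of the theorem on complemented copies of $c_0$ in spaces $C_p(X\times Y)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\k{a}kol, Marciszewski, Sobota and Zdomskyy showed that, for infinite Tychonoff spaces $X$ and $Y$, the space $C_p(X\times Y)$ has a complemented subspace isomorphic to $(c_0)_p$ if $X\times Y$ is pseudocompact, and to $\R^\omega$ otherwise. We give a short self-contained proof. It takes place in $X\times Y$ itself and uses neither compactifications, nor Glicksberg's theorem, nor the Stone--Weierstrass theorem. The measures that define the projection are read as averages of Rademacher coefficients of the sections $f(\cdot,y)$, and they tend to zero by Bessel's inequality.
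\end{abstract}

\maketitle

\section{Introduction}

A Banach space is called \emph{Grothendieck} when weak$^*$ and weak convergence of sequences coincide in its dual. The basic example is $\ell_\infty=C(\beta\omega)$. No such space can have a complemented subspace isomorphic to $c_0$, so the existence of such a subspace in $C(K)$ depends on the compact space $K$. For products it always exists, by a theorem of Cembranos and Freniche (see also the earlier note of Molt\'o \cite{Mo}).

\begin{theorem}[\cite{Ce}, \cite{Fre}]\label{CF}
If $K$ and $L$ are infinite compact spaces, then $c_0$ is isomorphic to a complemented subspace of the Banach space $C(K\times L)$.
\end{theorem}

Write $C_p(Z)$ for the space of continuous real functions on $Z$ with the pointwise topology, and $(c_0)_p$ for $c_0$ with the topology inherited from $\R^\omega$. K\k{a}kol, Sobota and Zdomskyy \cite{KSZ} proved the analogue of Theorem \ref{CF} for these spaces. The main result of K\k{a}kol, Marciszewski, Sobota and Zdomskyy \cite{KMSZ} extends it beyond compact factors.

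\begin{theorem}[{\cite[Theorem 1.4]{KMSZ}}]\label{main}
For any two infinite Tychonoff spaces $X$ and $Y$, the space $C_p(X\times Y)$ has a complemented subspace isomorphic to
\begin{enumerate}
\item $(c_0)_p$, if $X\times Y$ is pseudocompact;
\item $\R^\omega$, if $X\times Y$ is not pseudocompact.
\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{main}. Part (2) is well known. The original proof of part (1) has four stages.
\begin{enumerate}
\item[(i)] Certain explicit finitely supported measures on $\beta\omega\times\beta\omega$ tend to zero on clopen rectangles, by a weak law of large numbers \cite{KSZ}.
\item[(ii)] By the Stone--Weierstrass theorem, they tend to zero on all continuous functions.
\item[(iii)] Glicksberg's theorem \cite{Gl} gives $\beta(X\times Y)=\beta X\times\beta Y$, which allows the measures to be transferred to $X\times Y$.
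\item[(iv)] A theorem of Banakh, K\k{a}kol and \'Sliwa \cite{BKS} turns the measures into a projection.
\end{enumerate}
Stages (i) and (iv) have since been simplified. K\k{a}kol and \'Sliwa \cite{KS} estimate the measures of rectangles by binomial identities, and Kania and K\k{a}kol \cite[Section 3]{KK} do so by a second moment computation. Both papers write down projections using disjointly supported functions. Their arguments are carried out on compact spaces. They retain stage (ii), and stage (iii) must be added to them to reach Theorem \ref{main}.

We dispense with (ii) and (iii). Instead of testing the measures on rectangles, we apply them to the given function $f$ one section $f(\cdot,y)$ at a time. Bessel's inequality gives convergence to zero as soon as the sections form a totally bounded set in the supremum norm. If they do not, $X\times Y$ contains an infinite discrete family of open sets. Such a family excludes pseudocompactness, and it is also all that part (2) requires. Thus $f$ is never extended to a larger space, and no theorem is quoted in the proof apart from the Bessel and Cauchy--Schwarz inequalities in finite dimensions.

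The ingredients have the following sources. The measures are those of \cite{KSZ}, and the orthogonality behind our estimate is the one used in \cite{KK}. The formula for the projection occurs in the proof of \cite[Proposition 2.10]{KMSZ}, as well as in \cite{KS} and \cite{KK}. Lemma \ref{discrete} is standard. Lemma \ref{sections} and its recursion are classical and go back to the work of Glicksberg \cite{Gl} and Frol\'ik \cite{Fro}; see also Tamano \cite{Ta}. That lemma is the opening step in the usual proof of Glicksberg's theorem. Our contribution is the direct passage from this step to the convergence of the measures (Proposition \ref{null}), which makes both the rest of Glicksberg's theorem and the density argument unnecessary.

The same operators give Theorem \ref{CF}, with no appeal to the Closed Graph Theorem, and also \cite[Corollary 1.9]{KMSZ}.

\begin{corollary}\label{cor}
Let $X$ and $Y$ be infinite Tychonoff spaces.
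\begin{enumerate}
\item If $X\times Y$ is pseudocompact, then the Banach space $C(X\times Y)$ contains an isometric copy of $c_0$ which is the range of a projection of norm one.
\item The spaces $C_p(X\times Y)$ and $C_p(X\times Y)\times\R$ are isomorphic.
\end{enumerate}
\end{corollary}

\medskip

\noindent\textbf{Notation and terminology.}
All spaces are Tychonoff. Sequences, including elements of $\R^\omega$, are indexed by the positive integers. An isomorphism is a linear homeomorphism, and a subspace is \emph{complemented} if it is the range of a continuous linear projection. By $\ell_\infty(X)$ we denote the space of bounded real functions on $X$ with the supremum norm $\|\cdot\|$.

A space $Z$ is \emph{pseudocompact} if every $f\in C(Z)$ is bounded. A sequence $(G_n)$ of subsets of $Z$ is \emph{discrete} if each point has a neighbourhood meeting $G_n$ for at most one $n$. For an open set $G$ and $z\in G$, a \emph{bump for $(z,G)$} is a continuous function $w\colon Z\to[0,1]$ with $w(z)=1$ and $w=0$ off $G$; it exists by complete regularity. A \emph{finitely supported measure} is a finite linear combination of the evaluations $\delta_z\colon f\mapsto f(z)$.

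\section{Proof of Theorem \ref{main} and its consequences}

We begin with two descriptions of pseudocompactness.

\begin{lemma}\label{discrete}
The following properties of a space $Z$ are equivalent:
\begin{enumerate}
\item $Z$ is pseudocompact;
\item $Z$ has no discrete sequence of non-empty open sets;
\item every continuous map of $Z$ into a metric space has totally bounded range.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Given such a sequence $(G_n)$, take $z_n\in G_n$ and bumps $w_n$ for $(z_n,G_n)$. Then $\sum_n nw_n$ is continuous and unbounded.

(2)$\Rightarrow$(3). If the range of a continuous map is not totally bounded, then for some $\delta>0$ it contains points $p_1,p_2,\dots$ at mutual distances at least $4\delta$. An open ball of radius $\delta$ meets at most one of the open balls $B(p_n,\delta)$, so the preimages of the latter form a discrete sequence of non-empty open sets.

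(3)$\Rightarrow$(1). Totally bounded subsets of $\R$ are bounded.
\end{proof}

For $f\in C(X\times Y)$ and $y\in Y$, let $f_y$ be the section $x\mapsto f(x,y)$.

\begin{lemma}\label{sections}
If $X\times Y$ is pseudocompact and $f\in C(X\times Y)$, then $\{f_y:y\in Y\}$ is totally bounded in $\ell_\infty(X)$.
\end{lemma}

\begin{proof}
The function $f$ is bounded. By Lemma \ref{discrete}(3), applied to the map $(x,y)\mapsto f_y$, it suffices to show that $y\mapsto f_y$ is norm continuous. Fix $b\in Y$ and $\eps>0$, and put
\[
g(x,y)=|f(x,y)-f(x,b)|.
\]
We need an open set $V\ni b$ with $g\le2\eps$ on $X\times V$. Suppose there is none.

Let $V_0=Y$. Given an open set $V_{n-1}\ni b$, choose $(a_n,b_n)\in X\times V_{n-1}$ with $g(a_n,b_n)>2\eps$. Since $g(a_n,b)=0$, there are open sets $U_n\ni a_n$ and $V_n\ni b$ such that $V_n\subset V_{n-1}$ and $g<\eps$ on $U_n\times V_n$. The set
\[
G_n=\{(x,y)\in U_n\times V_{n-1}: g(x,y)>2\eps\}
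\]
is open and contains $(a_n,b_n)$.

Suppose that a rectangle contains points $(x,y)\in G_k$ and $(x',y')\in G_n$, where $k<n$. Then it also contains $(x,y')\in U_k\times V_k$, and $g(x,y)-g(x,y')>\eps$. But every point of $X\times Y$ lies in an open rectangle on which the oscillation of $g$ is less than $\eps$. Hence $(G_n)$ is discrete, contrary to Lemma \ref{discrete}(2).
\end{proof}

Put $\Omega_n=\{-1,1\}^n$ and $\Omega=\bigcup_{n\ge1}\Omega_n$. Given points $x_s\in X$ for $s\in\Omega$, and $y_{n,i}\in Y$ for $1\le i\le n$, consider the measures
\begin{equation}\label{mu}
\mu_n=\frac1{n2^n}\sum_{s\in\Omega_n}\sum_{i=1}^n s_i\,\delta_{(x_s,y_{n,i})}.
\end{equation}

\begin{proposition}\label{null}
If $X\times Y$ is pseudocompact, then $\mu_n(f)\to0$ for every $f\in C(X\times Y)$.
\end{proposition}

\begin{proof}
For $u\in\ell_\infty(X)$ let $c_{n,i}(u)=2^{-n}\sum_{s\in\Omega_n}s_i\,u(x_s)$. The functionals $c_{n,i}$ have norm at most $1$, and
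\[
\mu_n(f)=\frac1n\sum_{i=1}^n c_{n,i}(f_{y_{n,i}}).
\]
The $n$ Rademacher functions $s\mapsto s_i$ are orthonormal for the uniform probability on $\Omega_n$. So the Cauchy--Schwarz and Bessel inequalities give
\begin{equation}\label{bessel}
\frac1n\sum_{i=1}^n|c_{n,i}(u)|\le\Big(\frac1n\sum_{i=1}^n c_{n,i}(u)^2\Big)^{1/2}\le\frac{\|u\|}{\sqrt n}.
\end{equation}
Let $\eps>0$. By Lemma \ref{sections} there are $u_1,\dots,u_m\in\ell_\infty(X)$ such that every section $f_y$ is within $\eps$ of some $u_j$. Hence $|c_{n,i}(f_{y_{n,i}})|\le\eps+\sum_{j=1}^m|c_{n,i}(u_j)|$. Averaging over $i$ and using \eqref{bessel}, we obtain
\[
|\mu_n(f)|\le\eps+\frac{\|u_1\|+\dots+\|u_m\|}{\sqrt n}.
\]
The functions $u_j$ do not depend on $n$, so $\limsup_n|\mu_n(f)|\le\eps$.
\end{proof}

We shall also use the fact that every infinite space contains a sequence of pairwise disjoint non-empty open sets. Indeed, in an infinite open set $W$ take disjoint non-empty open sets $U$ and $U'$. If $U$ is infinite, set $U'$ aside and repeat inside $U$. If $U$ is finite, hence closed, set $U$ aside and repeat inside $W\setminus U$.

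\begin{proof}[{\normalfont\textbf{Proof of Theorem \ref{main}}}]
Put $Z=X\times Y$. Let $E=(c_0)_p$ if $Z$ is pseudocompact, and $E=\R^\omega$ otherwise. It is enough to find functions $g_n\in C(Z)$ and finitely supported measures $\mu_n$ such that:
\begin{enumerate}
\item[(a)] at each point of $Z$ at most one $g_n$ is non-zero;
\item[(b)] $\mu_n(g_n)=1$, and $\mu_k(g_n)=0$ for $k\ne n$;
\item[(c)] $St=\sum_nt_ng_n$ belongs to $C(Z)$ for every $t\in E$;
\item[(d)] $Tf=(\mu_n(f))_n$ belongs to $E$ for every $f\in C(Z)$.
\end{enumerate}
Indeed, $T\colon C_p(Z)\to E$ is continuous because each $\mu_n$ is finitely supported. The operator $S\colon E\to C_p(Z)$ is continuous because, by (a), each functional $t\mapsto(St)(z)$ is a multiple of a single coordinate. By (a) and (b), $TS$ is the identity of $E$. Thus $S$ is an isomorphism onto $S(E)$, and $ST$ is a continuous projection onto $S(E)$.

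\smallskip
\noindent\textbf{Case 1: $Z$ is pseudocompact.}
Choose pairwise disjoint non-empty open sets $U_s\subset X$ ($s\in\Omega$), and pairwise disjoint non-empty open sets $V_{n,i}\subset Y$ ($1\le i\le n$). Pick $x_s\in U_s$ and $y_{n,i}\in V_{n,i}$, and define $\mu_n$ by \eqref{mu}. For $s\in\Omega_n$ and $1\le i\le n$, let $w_{s,i}$ be a bump for $\big((x_s,y_{n,i}),\,U_s\times V_{n,i}\big)$, and put
\[
g_n=\sum_{s\in\Omega_n}\sum_{i=1}^n s_i\,w_{s,i}.
\]
All these rectangles are pairwise disjoint. Therefore (a) holds and $\|g_n\|=1$. Moreover, $g_n(x_s,y_{n,i})=s_i$ for $s\in\Omega_n$, and $g_n$ vanishes on the support of $\mu_k$ for $k\ne n$, which gives (b). For $t\in c_0$ the series in (c) converges uniformly, since its tail after $N$ terms is bounded by $\sup_{n>N}|t_n|$. Condition (d) is Proposition \ref{null}.

\smallskip
\noindent\textbf{Case 2: $Z$ is not pseudocompact.}
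Lemma \ref{discrete} provides a discrete sequence $(G_n)$ of non-empty open sets. Take $z_n\in G_n$, a bump $g_n$ for $(z_n,G_n)$, and $\mu_n=\delta_{z_n}$. The sets $G_n$ are pairwise disjoint, so (a) and (b) hold. Each point has a neighbourhood on which the series in (c) has at most one non-zero term, so (c) holds. Condition (d) is automatic.
\end{proof}

\begin{proof}[{\normalfont\textbf{Proof of Corollary \ref{cor}}}]
In Case 1 we have $\|St\|=\|t\|$, by (a) and $\|g_n\|=1$, and $\|Tf\|\le\|f\|$, by \eqref{mu}. This proves (1). In both cases $C_p(Z)$ is isomorphic to $\ker T\times E$, and a shift of coordinates identifies $E$ with $E\times\R$. This proves (2).
\end{proof}

\begin{remark}
The measures in Case 1 have norm one and are supported on the product of the countable discrete subspaces $\{x_s:s\in\Omega\}$ and $\{y_{n,i}:1\le i\le n\}$. Their supports have pairwise disjoint projections to $X$ and to $Y$. So the argument also yields the more detailed statement \cite[Theorem 2.2]{KMSZ}.
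\end{remark}

\begin{remark}
The proof of Lemma \ref{sections} uses pseudocompactness of the product, and not merely of the factors. By \cite[Theorem 1.5]{KMSZ}, it is consistent that pseudocompactness of the factors does not suffice for the conclusion of Theorem \ref{main}(1). That example is a separate result and is not reproved here.
\end{remark}

\end{document}
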